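\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ldim}{\underline{\dim}_H\,}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Sumsets of Mandelbrot percolations with arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sumset formulas of Furstenberg type in which nothing is assumed about the second summand except its dimension. Consider a Mandelbrot cascade of symbolic dimension $D$ acting on a non-lattice self-similar measure of dimension $\alpha$, with no separation condition. Almost surely, its convolution with every measure of dimension $\beta$ has dimension at least $\min\{D+\beta,\alpha+\beta-\alpha\beta\}$. Dimensions therefore add exactly whenever $D\le\alpha(1-\beta)$. This range is sharp, and the cascade may have Fourier dimension zero. For systems with a single contraction ratio we identify the exact range of additivity in terms of the underlying self-similar measure. We deduce sumset formulas for Mandelbrot percolations which hold for all Borel sets in the corresponding range at once.
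\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's sumset conjecture, established by Hochman and Shmerkin \cite{HS12} after work of Peres and Shmerkin \cite{PS09}, states that
\begin{equation}\label{FS}
\dim_H(X+Y)=\min\{1,\dim_H X+\dim_H Y\}
\end{equation}
when $X$ is a closed $\times2$-invariant set and $Y$ is a closed $\times3$-invariant set. Bruce and Jin \cite{BJ22} obtained the analogue for two independent Mandelbrot cascades on iterated function systems (IFSs) with overlaps. Each of their systems has a single contraction ratio, and the two ratios are multiplicatively independent. In these theorems both summands come from dynamics, and \eqref{FS} expresses that the two dynamics do not resonate.

We ask whether the structure of one summand can suffice: for which $X$ does \eqref{FS} hold for \emph{every} Borel set $Y$ of a given dimension? If $X$ is random, the exceptional event must not depend on $Y$, so $Y$ may be built from $X$.

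The classical sufficient condition is Fourier decay. Salem sets satisfy \eqref{FS} for all $Y$, and Shmerkin and Suomala \cite{SSu18} showed that Mandelbrot percolation on an interval is Salem. This does not help for percolation on the middle-third Cantor set, all of whose subsets have Fourier dimension zero. For a self-similar set and an arbitrary $Y$, the known results give a part of the expected growth. These include the bounds of the form $\gamma+(1-\gamma)\dim Y$ obtained for certain self-similar sets by D.~Oberlin and R.~Oberlin \cite{Obe08,OO15}, and the small gains in \cite{Hoc16,MS18,RS20}. We show that Mandelbrot cascades and percolations on self-similar sets achieve all of the expected growth, up to a threshold.

\medskip

Let $\bm I=\{f_i(x)=r_ix+t_i\}_{i=1}^a$, $0<r_i<1$, be an IFS on $\mathbb R$ whose attractor $X$ is not a point. We call $\bm I$ \emph{non-lattice} if some quotient $\log r_i/\log r_j$ is irrational. Let $\Phi$ be the canonical mapping from $\Sigma=\{1,\dots,a\}^{\mathbb N}$ onto $X$. Fix a positive probability vector $(p_i)$ with Bernoulli measure $\mu^+$, and put
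\[
\mu=\Phi(\mu^+),\qquad h=-\sum_ip_i\log p_i,\qquad \chi=-\sum_ip_i\log r_i .
\]
The self-similar measure $\mu$ is exact-dimensional \cite{FH09}. Denote its dimension by $\alpha$.

Let $V=(V_1,\dots,V_a)$ be a non-negative random vector with
\[
\E(V_i)=1\ \text{ for all } i,\qquad h_V:=\sum_ip_i\E(V_i\log V_i)<h .
\]
Let $\tmu^+$ be the Mandelbrot cascade measure with respect to $(V,\mu^+)$, as recalled in Section \ref{sec:casc}. Set
\[
\tmu=\Phi(\tmu^+),\qquad D=\frac{h-h_V}{\chi}.
\]
For a non-zero finite measure $\nu$ write $\ldim\nu=\inf\{\dim_HE:\nu(E)>0\}$. Our main result is the following.

\begin{theorem}\label{main}
Assume that $\bm I$ is non-lattice, or that $\alpha=1$. Then almost surely, conditioned on $\tmu\ne0$, the following holds for all Borel probability measures $\nu$ on $\mathbb R$. With $\beta=\ldim\nu$,
\begin{equation}\label{eq:main}
\min\{D+\beta,\ \alpha+\beta-\alpha\beta\}\ \le\ \ldim\tmu*\nu\ \le\ D+\beta .
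\end{equation}
In particular $\ldim\tmu*\nu=D+\beta$ whenever $D\le\alpha(1-\beta)$. More generally, if $\nu$ is carried by a set of Assouad dimension at most $\kappa\in(0,1]$, then
\begin{equation}\label{eq:kappa}
\ldim\tmu*\nu\ \ge\ \min\Big\{D+\beta,\ \alpha+\beta,\ \alpha+(1-\alpha)\frac{\beta}{\kappa}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The theorem needs no separation or Diophantine condition. The measure $\nu$ need not be invariant, exact-dimensional or independent of $\tmu$. The choice $V\equiv1$ gives the deterministic inequality $\ldim\mu*\nu\ge\alpha+\beta-\alpha\beta$.
\end{remark}

To discuss sharpness, and to treat systems with a single contraction ratio, define the \emph{sumset profile} of a measure $\theta$ by
\[
\Psi_\theta(\beta)=\inf\{\ldim\theta*\nu:\ \ldim\nu\ge\beta\},\qquad\beta\in[0,1],
\]
where $\nu$ ranges over probability measures on $\mathbb R$. Passing from $\mu$ to $\tmu$ removes entropy, and one might expect this loss to be added to the loss caused by a badly placed $\nu$. In fact only the larger of the two losses occurs.

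\begin{theorem}\label{profile}
Assume one of the following:
\begin{itemize}
\item[(a)] all the ratios $r_i$ are equal;
\item[(b)] $\bm I$ is non-lattice, every $1/r_i$ is an integer, and every $t_i$ is rational.
\end{itemize}
Then for each $\beta\in[0,1]$, almost surely conditioned on $\tmu\neq0$,
\[
\Psi_{\tmu}(\beta)=\min\{D+\beta,\ \Psi_\mu(\beta)\}.
\]
In case (a) we have $\Psi_\mu(\beta)>\beta$ for all $\beta<1$. In case (b) we have $\Psi_\mu(\beta)=\alpha+\beta-\alpha\beta$.
\end{theorem}

\begin{remark}
Case (b) shows that the lower bound in \eqref{eq:main} is optimal. It also shows that Theorem \ref{main} is not a consequence of Fourier decay. Indeed, a measure $\theta$ with power Fourier decay has $\Psi_\theta(\beta)=1$ for $\beta$ close to $1$. So in case (b) with $\alpha<1$, the measure $\tmu$ almost surely has Fourier dimension zero.
\end{remark}

We now turn to sets. Let $s$ be the similarity dimension, $\sum_ir_i^s=1$, and let $0\le\tau<s$. In the tree of finite words, retain each edge from $u$ to $ui$ independently with probability $r_i^\tau$. Let $X_\tau\subset X$ be the image under $\Phi$ of the set of infinite retained paths. Recall that $\bm I$ has \emph{no exact overlaps} if distinct words give distinct compositions of the maps $f_i$.

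\begin{corollary}\label{co1}
Suppose that $\bm I$ is non-lattice and has no exact overlaps. Almost surely, conditioned on $X_\tau\ne\emptyset$, we have $\dim_HX_\tau=\min\{1,s-\tau\}$ and
\[
\dim_H(X_\tau+Y)=\min\{1,\dim_HX_\tau+\dim_HY\}
\]
for all non-empty Borel sets $Y\subset\mathbb R$ for which at least one of the following holds:
\begin{itemize}
\item[(i)] $s\cdot\dim_HY\le\tau$;
\item[(ii)] the Hausdorff and Assouad dimensions of $Y$ are equal;
\item[(iii)] $s\ge1$.
\end{itemize}
If $s<1$, then moreover every non-empty Borel set $Y$ satisfies
\[
\dim_H(X_\tau+Y)\ge s+\dim_HY-\max\{\tau,\ s\cdot\dim_HY\}.
\]
\end{corollary}

Condition (ii) covers all Ahlfors regular sets, all closed $\times b$-invariant sets in all bases, and all their bi-Lipschitz images.

When all the ratios equal $\delta$, the retention probability is a constant $p=\delta^\tau$, as in \cite{BJ22}. For sparse percolations we obtain the sumset formula with no condition on overlaps, no arithmetic condition and no independence.

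\begin{corollary}\label{co2}
Suppose that $r_i=\delta$ for all $i$, and let $0\le\beta<1$. There is $p_0>1/a$ such that, if $1/a<p=\delta^\tau\le p_0$, then almost surely conditioned on $X_\tau\ne\emptyset$,
\[
\dim_H(X_\tau+Y)=\dim_HX_\tau+\dim_HY=\frac{\log(ap)}{-\log\delta}+\dim_HY
\]
for all non-empty Borel sets $Y$ with $\dim_HY\le\beta$.
\end{corollary}

\begin{remark}
Our cascades act on Bernoulli measures, whereas those of \cite{BJ22} act on arbitrary ergodic measures. We do not treat that generality. We also do not know whether $\Psi_\mu(\beta)=\min\{1,\alpha+\beta\}$ for typical unequal contraction ratios, which would remove the need for randomness for those ratios.
\end{remark}

\subsection*{Strategy of proofs}

At scale $2^{-k}$ there are doubly exponentially many sets $Y$, far too many for a union bound. The usual way to control them all is to bound the Fourier transform of $\tmu$, but this need not decay.

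We use instead the martingale differences of the cascade. By self-similarity, the difference at scale $2^{-n}$ is a sum of few terms of the form $A*\mu'$. Here $A$ is a random signed atomic measure and $\mu'$ is a deterministic copy of $\mu$ of size about $2^{-n}$. The Fourier transform of $A$ has size about $2^{-nD/2}$ at all relevant frequencies. Estimates of this kind underlie the constructions of Salem measures in \cite{LP09,SSu18}, and the theorem of Alon and Roichman \cite{AR94} on random Cayley graphs.

The factor $\mu'$ is treated in physical space. We convolve it with $\nu$ first, discard an exponentially small part of $\mu'*\nu$, and only then apply Plancherel's theorem. This truncation depends on $\nu$ but leaves $A$ untouched, so one random estimate serves for all $\nu$. Suppose that $\mu'$ spreads $\nu$ by a factor $2^{G(k-n)}$ at resolution $2^{-k}$. Then the $n$-th difference spreads $\nu$ by $2^{Dn+G(k-n)}\ge2^{k\min\{D,G\}}$. Thus a partial gain $G$ for $\mu$ becomes the full gain $D$ for $\tmu$ once $D\le G$.

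It remains to find $G$, with an exponentially small error. In the non-lattice case we follow the scheme of \cite{HS12}, which applies Marstrand's argument between consecutive scales. The renewal theorem supplies the random dilations, as in the work of Li and Sahlsten \cite{LS22}. The local entropies of $\nu$ may oscillate arbitrarily, so we prove a local inequality which is affine in them. We pass from entropy to exponential bounds through small moments, in the spirit of \cite[Theorem 5.1]{SSo16}. For equal ratios we use concentration of measure to show that any failure of the exponential bound produces a measure with a small sumset.

\medskip

Section \ref{sec:pre} fixes notation and recalls facts about cascades. Section \ref{sec:transfer} contains the transfer from $\mu$ to $\tmu$. Sections \ref{sec:nl} and \ref{sec:hom} give the deterministic estimates for non-lattice systems and for equal ratios. In Section \ref{sec:proofs} we prove the upper bounds and deduce the two theorems. Section \ref{sec:perc} treats percolations.

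\section{Preliminaries}\label{sec:pre}

\subsection{Notation and entropy}

Logarithms are in base $2$. The letters $C,c$ denote positive constants which may change from line to line. After an affine change of coordinates we assume that the convex hull of $X$ is $[0,1]$. This preserves the hypotheses of Theorem \ref{profile}. Write $S_\rho(x)=\rho x$ and $r_*=\min_ir_i$.

For a finite word $u$, let $[u]$ be its cylinder and let $f_u,r_u,p_u$ be the corresponding composition and products. For $n\ge0$ let $\Lambda_n$ be the set of words $u$ with $r_u\le2^{-n}$ which have no proper prefix with this property. Thus $\Lambda_0=\{\emptyset\}$, and the cylinders of $\Lambda_n$ partition $\Sigma$. Put $R_n=\{r_u:u\in\Lambda_n\}$. Then
\begin{equation}\label{Rn}
R_n\subset(r_*2^{-n},2^{-n}],\qquad \#R_n\le C(n+1)^a .
\end{equation}

Let $\cD_k$ be the partition of $\mathbb R$ into half-open dyadic intervals of length $2^{-k}$, and let $\cD_k(y)$ be the one containing $y$. We write $H(\theta,\cD_k)$ for Shannon entropy and $H(\theta,\cD_k|\cD_n)$ for conditional entropy. Both are concave in $\theta$. The $\cD_k$-entropy of a random variable changes by $O(1)$ under a translation, or under a perturbation of size $O(2^{-k})$. For a dyadic interval $J$ with $\nu(J)>0$, let $\nu^J$ be the normalised restriction of $\nu$ to $J$, rescaled to $[0,1)$.

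A probability measure $\nu$ on $[0,1)$ is \emph{$\beta$-Frostman} if $\nu(I)\le C|I|^\beta$ for all intervals $I$. We use the following standard fact. If $\beta<\ldim\nu$ or $\beta=0$, then $\nu$ is a countable sum of restrictions of $\nu$, each of which becomes $\beta$-Frostman after normalisation and an integer translation.

Fix a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[-2,2]$ and with $\widehat\varphi$ supported in $[-1,1]$. For a finite positive measure $\sigma$,
\begin{equation}\label{L2}
\int_{|\xi|\le2^k}|\widehat\sigma(\xi)|^2\dd\xi\le2^k\iint\widehat\varphi(2^k(x-y))\dd\sigma(x)\dd\sigma(y)\le C2^k\sum_{I\in\cD_k}\sigma(I)^2 .
\end{equation}

\subsection{Mandelbrot cascades}\label{sec:casc}

Attach to each finite word $u$ an independent copy $(V_{u1},\dots,V_{ua})$ of $V$. For $u=u_1\cdots u_n$ put
\[
M_u=p_uV_{u_1}V_{u_1u_2}\cdots V_{u_1\cdots u_n},\qquad M_\emptyset=1 .
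\]
Since $h_V<h$, the martingale $\sum_{|u|=n}M_u$ converges in $L^1$ \cite{KP76,Lyo97}. Let $Z_u$ be the corresponding limit for the subtree rooted at $u$. The cascade measure is defined by $\tmu^+([u])=M_uZ_u$, and $\E(\tmu^+)=\mu^+$. The following lemma is classical; compare \cite{KP76,LPP95}.

\begin{lemma}\label{spine}
Almost surely, for $\tmu^+$-a.e.\ $\bm i\in\Sigma$,
\[
\lim_{n\to\infty}\frac{\log M_{\bm i|_n}}{\log r_{\bm i|_n}}=D\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\log Z_{\bm i|_n}}{n}=0 .
\]
\end{lemma}

\begin{proof}
We work under the Peyri\`ere measure $\tmu^+(\mathrm d\bm i)\,\mathrm d\mathbb P$. The pairs $(i_n,V_{\bm i|_n})$ are then i.i.d., and the first limit is the law of large numbers. The sequence $Z_{\bm i|_n}$ is positive and stationary, and
\[
Z_{\bm i|_n}\ge p_{i_{n+1}}V_{\bm i|_{n+1}}Z_{\bm i|_{n+1}} .
\]
So the increments of $\log Z_{\bm i|_n}$ have integrable positive part. By the ergodic theorem, $n^{-1}\log Z_{\bm i|_n}$ converges almost surely in $[-\infty,\infty)$. By stationarity it tends to $0$ in probability.
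\end{proof}

\section{From the self-similar measure to the cascade}\label{sec:transfer}

\begin{definition}\label{def}
Let $\beta,G\ge0$. A probability measure $\nu$ on $[0,1)$ is \emph{$(\beta,G)$-expanded} by $\mu$ if for every $\epsilon>0$ there is $\eta>0$ with the following property. For all large $k$, all $0\le n\le k$ and all $\rho\in R_n$,
\[
(S_\rho\mu*\nu)(E)\le2^{-\eta k}
\]
whenever $E$ is a union of at most $2^{\beta k+G(k-n)-\epsilon k}$ intervals of $\cD_k$.
\end{definition}

In this section we prove the following theorem, for an arbitrary IFS $\bm I$.

\begin{theorem}\label{transfer}
Almost surely the following holds for all $\nu$, $\beta$ and $G$. If $\nu$ is $(\beta,G)$-expanded by $\mu$, then $\tmu*\nu$ vanishes on all Borel sets of Hausdorff dimension less than $\beta+\min\{D,G\}$.
\end{theorem}

\subsection{The martingale differences}

Fix a rational $D'\in(0,D)$ and an integer $K\ge1$. Put $m_u=M_u$ if $M_w\le Kr_w^{D'}$ for every prefix $w$ of $u$, including $u$ itself, and put $m_u=0$ otherwise. Let $\mathcal F_n$ be generated by the weight vectors attached to the proper prefixes of the words in $\Lambda_n$. For $v\in\Lambda_{n+1}$ with prefix $u\in\Lambda_n$ we have
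\begin{equation}\label{super}
\bar m_{n,v}:=\E(m_v|\mathcal F_n)\le m_u\,p_v/p_u .
\end{equation}
Hence $\sum_{u\in\Lambda_n}m_u$ is a non-negative supermartingale, and its supremum $T$ is almost surely finite. Define
\[
\lambda_n=\sum_{u\in\Lambda_n}m_u\,f_u\mu,\qquad
A_{n,\rho}=\sum_{v\in\Lambda_{n+1},\ r_v=\rho}(m_v-\bar m_{n,v})\,\delta_{f_v(0)}\quad(\rho\in R_{n+1}).
\]
By \eqref{super} and the self-similarity of $\mu$ we have $\sum_v\bar m_{n,v}f_v\mu\le\lambda_n$. Since $\lambda_0=\mu$, summing over $n$ gives the inequality of measures
\begin{equation}\label{tele}
\lambda_k\le\mu+\sum_{n<k}\ \sum_{\rho\in R_{n+1}}A_{n,\rho}*S_\rho\mu .
\end{equation}
Each $A_{n,\rho}$ is carried by $[0,1]$ and has total variation at most $2T$.

\begin{lemma}\label{fourier}
Almost surely, for all large $k$, all $n<k$ and all $\rho\in R_{n+1}$,
\[
\sup_{|\xi|\le2^k}|\widehat{A_{n,\rho}}(\xi)|\le2k^2\,2^{-nD'/2}.
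\]
\end{lemma}

\begin{proof}
Fix $n,\rho,\xi$. Write $\widehat{A_{n,\rho}}(\xi)=\sum_{u\in\Lambda_n}\zeta_u$ by grouping the words $v$ according to their prefix in $\Lambda_n$. Given $\mathcal F_n$, the variables $\zeta_u$ are independent and centred. Each $u$ has a bounded number of descendants in $\Lambda_{n+1}$, so $|\zeta_u|\le B:=CK2^{-nD'}$. By \eqref{super},
\[
\sum_u\E(|\zeta_u|^2|\mathcal F_n)\le B\sum_u\E(|\zeta_u|\,|\mathcal F_n)\le2B\sum_{u\in\Lambda_n}m_u .
\]
We apply Bernstein's inequality, conditionally on $\mathcal F_n$, to the real and imaginary parts. This gives
\[
\mathbb P\Big(|\widehat{A_{n,\rho}}(\xi)|>k^22^{-nD'/2}\ \text{ and }\ \sum_{u\in\Lambda_n}m_u\le k\Big)\le4e^{-ck^2}.
\]
Sum this over $n<k$, $\rho\in R_{n+1}$ and $\xi\in2^{-kD'}\mathbb Z\cap[-2^k,2^k]$. There are $2^{O(k)}$ terms, so the Borel--Cantelli lemma applies. Finally, $T\le k$ for large $k$, and $\widehat{A_{n,\rho}}$ is $4\pi T$-Lipschitz. The bound therefore extends from the grid to all $|\xi|\le2^k$.
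\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

Fix a realisation for which Lemma \ref{spine} holds, and for which $T<\infty$ and Lemma \ref{fourier} hold for every pair $(D',K)$. The rest of the proof is deterministic.

Let $\nu$ be $(\beta,G)$-expanded and let $0<\gamma<\beta+\min\{D,G\}$. Choose $D'$ and $\epsilon>0$ with
\[
\gamma\le\beta+\min\{D',G\}-2\epsilon ,
\]
and take $\eta$ from Definition \ref{def}. Fix $K$. Let $k$ be large and let $E$ be a union of at most $2^{\gamma k}$ intervals $I\in\cD_k$, with centres $x_I$. Put
\[
F(x)=\sum_{I\subset E}\varphi(2^k(x-x_I)).
\]
Then $0\le F\le C$, and $F\ge1$ within distance $2^{-k}$ of $E$. Also $\|F\|_2^2\le C2^{(\gamma-1)k}$, and $\widehat F$ is supported in $[-2^k,2^k]$.

Fix $n<k$ and $\rho\in R_{n+1}$. Call $I\in\cD_k$ \emph{heavy} if
\[
(S_\rho\mu*\nu)(I)>2^{-\beta k-G(k-n-1)+\epsilon k}.
\]
Split $S_\rho\mu*\nu=\sigma+\sigma'$, where $\sigma'$ is the restriction to the heavy intervals. There are at most $2^{\beta k+G(k-n-1)-\epsilon k}$ of these, so $\sigma'$ has mass at most $2^{-\eta k}$. Hence
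\[
\Big|\int F\dd(A_{n,\rho}*\sigma')\Big|\le CT2^{-\eta k}.
\]
For $\sigma$ we use Plancherel's theorem, the Cauchy--Schwarz inequality, Lemma \ref{fourier} and \eqref{L2}:
\begin{align*}
\Big|\int F\dd(A_{n,\rho}*\sigma)\Big|^2
&\le\|F\|_2^2\ \sup_{|\xi|\le2^k}|\widehat{A_{n,\rho}}(\xi)|^2\int_{|\xi|\le2^k}|\widehat\sigma(\xi)|^2\dd\xi\\
&\le Ck^4\,2^{\gamma k-D'n-\beta k-G(k-n)+\epsilon k}\ \le\ Ck^42^{-\epsilon k}.
\end{align*}
The same two estimates bound $\int F\dd(\mu*\nu)$, with $\delta_0$ in place of $A_{n,\rho}$ and with $\rho=1\in R_0$. By \eqref{Rn}, the number of terms in \eqref{tele} is polynomial in $k$. So there is $\eta'>0$ such that, for all large $k$ and all such $E$,
\begin{equation}\label{lam}
\int F\dd(\lambda_k*\nu)\le2^{-2\eta'k}.
\end{equation}

Let $\Gamma_{K,L}$ be the set of $\bm i\in\Sigma$ all of whose prefixes $u$ satisfy $M_u\le Kr_u^{D'}$ and $Z_u\le Lr_u^{-\eta'}$. By Lemma \ref{spine}, the union of these sets over $K,L\in\mathbb N$ has full $\tmu^+$-measure. Let $\theta=\Phi(\tmu^+|_{\Gamma_{K,L}})$. If $u\in\Lambda_k$ and $[u]$ meets $\Gamma_{K,L}$, then $\tmu^+([u])\le CL2^{\eta'k}m_u$. Moreover $\mathbf 1_E(x+y)\le F(x'+y)$ for all $x,x'\in f_u(X)$ and all $y$. Thus \eqref{lam} gives
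\[
(\theta*\nu)(E)\le CL2^{-\eta'k}.
\]
A set of Hausdorff dimension less than $\gamma$ can be covered, for every $k_0$, by dyadic intervals of generations $k\ge k_0$ with at most $2^{\gamma k}$ intervals of generation $k$. Its $\theta*\nu$-measure is at most $\sum_{k\ge k_0}CL2^{-\eta'k}$, and is therefore zero. Since $K$, $L$ and $\gamma$ were arbitrary, the theorem follows. \qed

\section{Expansion for non-lattice systems}\label{sec:nl}

In this section $\bm I$ is non-lattice or $\alpha=1$. Fix $\kappa\in(0,1]$ and $C_0\ge1$. Let $\mathcal M$ be the class of probability measures $\nu$ on $[0,1)$ such that, for all $0\le i\le q$, each interval of $\cD_i$ contains at most $C_02^{\kappa(q-i)}$ intervals of $\cD_q$ of positive measure. This class is closed under the magnifications $\nu\mapsto\nu^J$. When $\kappa=1$ it contains all probability measures on $[0,1)$. Put
\[
b=\min\Big\{1,\frac{1-\alpha}{\kappa}\Big\}.
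\]

\subsection{An entropy inequality}

\begin{lemma}\label{mar}
Let $\omega$ be a probability measure on $[r_*,1]$ with bounded density. Then, uniformly in $\nu\in\mathcal M$ as $q\to\infty$,
\[
\int H(S_\rho\mu*\nu,\cD_q)\dd\omega(\rho)\ge\alpha q+bH(\nu,\cD_q)-o(q).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality the left-hand side is at least $-\iint\log P\dd\mu\dd\nu$, where
\[
P(x,y)=\iint\omega\{\rho:|\rho(x-x')+y-y'|\le2^{-q}\}\dd\mu(x')\dd\nu(y').
\]
Let $i\le q$ be the largest integer with $|x-x'|\le2^{-i}$. The integrand is at most $C2^{i-q}$, and it vanishes unless $|y-y'|\le2^{1-i}$. Hence
\begin{equation}\label{Pxy}
P(x,y)\le C\sum_{i=0}^q2^{i-q}\,\mu(B(x,2^{-i}))\,\nu(B(y,2^{1-i})).
\end{equation}
Define
\[
L_q(x)=\max_{0\le i\le q}\log\big(2^{\alpha i}\mu(B(x,2^{-i}))\big),\qquad
U(y)=\sum_{i=0}^q2^{-\kappa(q-i)}\frac{\nu(B(y,2^{1-i}))}{\nu(\cD_q(y))}.
\]
We have $0\le L_q\le q$, and $L_q/q\to0$ $\mu$-a.e.\ by exact dimensionality. So $\int L_q\dd\mu=o(q)$. Let $5J$ denote the interval concentric with $J$ and five times as long. Since $\nu\in\mathcal M$,
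\[
\int U\dd\nu\le\sum_{i=0}^qC_0\sum_{J\in\cD_i}\nu(5J)\le5C_0(q+1),
\]
and so $\int\log U\dd\nu\le O(\log q)$. As $0\le b\le1$,
\[
\nu(B(y,2^{1-i}))\le\nu(B(y,2^{1-i}))^b\le\big(U(y)\,2^{\kappa(q-i)}\,\nu(\cD_q(y))\big)^b .
\]
We insert this in \eqref{Pxy}. Since $1-b\kappa\ge\alpha$, we have $(i-q)-\alpha i+b\kappa(q-i)\le-\alpha q$. Therefore
\[
P(x,y)\le C(q+1)\,2^{L_q(x)}\,U(y)^b\,2^{-\alpha q}\,\nu(\cD_q(y))^b .
\]
Taking logarithms and integrating proves the lemma.
\end{proof}

We next remove the average over $\rho$.

\begin{lemma}\label{ent}
For every $\epsilon>0$ there are arbitrarily large integers $Q$ such that, for all $\rho\in[r_*,1]$ and all $\nu\in\mathcal M$,
\[
H(S_\rho\mu*\nu,\cD_Q)\ge\alpha Q+bH(\nu,\cD_Q)-\epsilon Q .
\]
\end{lemma}

\begin{proof}
If $\alpha=1$ then $b=0$, and by concavity the left-hand side is at least $H(\mu,\cD_Q)-O(1)=Q-o(Q)$. So assume that $\bm I$ is non-lattice.

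For $t\ge0$ let $u(t)$ be the shortest prefix of a $\mu^+$-random sequence with $r_{u(t)}\le2^{-t}$. By the renewal theorem for the overshoot \cite[Chapter XI]{Fel71}, the law of $2^tr_{u(t)}$ converges weakly, as $t\to\infty$, to a probability measure $\omega$ on $[r_*,1]$ with bounded density.

Fix a large $q$ and let $j\ge1$. Put $t=jq+\log\rho$ and $\rho_j=2^tr_{u(t)}$. We decompose $\mu$ according to $u(t)$, and $\nu$ according to $J\in\cD_{jq}$. This writes $S_\rho\mu*\nu$ as an average of translates of the measures $S_{2^{-jq}}(S_{\rho_j}\mu*\nu^J)$. Each of these is carried by an interval of length $2^{1-jq}$. By concavity,
\[
H(S_\rho\mu*\nu,\cD_{(j+1)q}|\cD_{jq})\ge\sum_{J\in\cD_{jq}}\nu(J)\,\E\,H(S_{\rho_j}\mu*\nu^J,\cD_q)-O(1).
\]
Divide $[r_*,1]$ into finitely many intervals of length at most $2^{-q}$. The function $\rho'\mapsto H(S_{\rho'}\mu*\nu^J,\cD_q)$ is at most $q+1$ and varies by $O(1)$ on each of them. For $j\ge j_0(q)$, the masses given to these intervals by $\omega$ and by the law of $\rho_j$ differ by at most $1/q$ in total. So we may replace the law of $\rho_j$ by $\omega$ at a cost $O(1)$. By Lemma \ref{mar}, if $q$ is large enough and $j\ge j_0(q)$,
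\[
H(S_\rho\mu*\nu,\cD_{(j+1)q}|\cD_{jq})\ge\alpha q+bH(\nu,\cD_{(j+1)q}|\cD_{jq})-\epsilon q/2 .
\]
Let $Q$ be a large multiple of $q$ and sum over $j<Q/q$. The terms with $j<j_0$ cost at most $2qj_0\le\epsilon Q/2$.
\end{proof}

\subsection{Exponential bounds}

\begin{proposition}\label{nl}
Every $\beta$-Frostman measure $\nu\in\mathcal M$ is $(\beta,G)$-expanded by $\mu$, with $G=\alpha-(1-b)\beta$.
\end{proposition}

\begin{proof}
The hypotheses force $\beta\le\kappa$, so $G\ge0$. Fix $\epsilon>0$ and a large $Q$ from Lemma \ref{ent}. Let $n\le k$ and $\rho\in R_n$, and let $E$ be a union of $N$ intervals of $\cD_k$. Choose $(\bm i,y)$ according to $\mu^+\times\nu$ and put $z=\rho\Phi(\bm i)+y$. We must bound the probability that $z\in E$.

Let $\ell=\lfloor(k-n)/Q\rfloor$ and $n_j=n+jQ$ for $0\le j\le\ell$. Let $u_j$ be the shortest prefix of $\bm i$ with $\rho r_{u_j}\le2^{-n_j}$, so that $u_0=\emptyset$. Let $J_j=\cD_{n_j}(y)$, and let $\E_j$ denote conditional expectation given $(u_j,J_j)$. The intervals
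\[
I_j=\rho f_{u_j}([0,1])+J_j
\]
are nested, contain $z$, and have length at most $2^{1-n_j}$. Let $N_j$ be the number of intervals of $E$ which meet $I_j$, and put
\[
W_j=N_j\,2^{\alpha jQ}\,\nu(J_j)^{-b}\,\nu(J_0)^{b-1}.
\]
We claim that there is $\vartheta\in(0,1/4)$, independent of $n,k,\rho$ and $E$, such that
\begin{equation}\label{step}
\E_j(W_{j+1}^\vartheta)\le2^{2\vartheta\epsilon Q}\,W_j^\vartheta\qquad(0\le j<\ell).
\end{equation}

This is trivial if $N_j=0$. Otherwise let $\pi$ be the mass which the conditional law of $z$ given $(u_j,J_j)$ assigns to the interval $\cD_{n_{j+1}}(z)$. Write $W_{j+1}/W_j=\xi_1\xi_2$, where
\[
\xi_1=\frac{N_{j+1}}{N_j\,\pi},\qquad \xi_2=2^{\alpha Q}\,\pi\,\Big(\frac{\nu(J_j)}{\nu(J_{j+1})}\Big)^b .
\]
We have $I_{j+1}\subset I_j\cap5\cD_{n_{j+1}}(z)$. Summing over the possible intervals $\cD_{n_{j+1}}(z)$ gives $\E_j(\xi_1)\le5$.

The conditional law of $z$ is a translate of $S_{2^{-n_j}}(S_{\rho'}\mu*\nu^{J_j})$, with $\rho'=2^{n_j}\rho r_{u_j}\in[r_*,1]$. So Lemma \ref{ent} gives
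\[
\E_j(\log\xi_2)=\alpha Q-H(S_{\rho'}\mu*\nu^{J_j},\cD_Q)+bH(\nu^{J_j},\cD_Q)+O(1)\le\epsilon Q+O(1).
\]
Counting intervals also gives $\E_j(\xi_2)\le2^{2Q}$ and $\E_j(\xi_2^{-1})\le\E_j(\pi^{-1})\le2^{Q+2}$. For $0<\vartheta<1/4$ and real $t$ we have $e^{2\vartheta t}\le1+2\vartheta t+C\vartheta^2e^{|t|}$. Applying this with $e^t=\xi_2$ we get
\[
\E_j(\xi_2^{2\vartheta})\le2^{2\vartheta(\epsilon Q+O(1))+C_Q\vartheta^2}.
\]
By the Cauchy--Schwarz and Jensen inequalities,
\[
\E_j\big((\xi_1\xi_2)^\vartheta\big)\le5^\vartheta\,2^{\vartheta(\epsilon Q+O(1))+C_Q\vartheta^2}.
\]
The $O(1)$ term does not depend on $Q$. Taking $Q$ large and then $\vartheta$ small proves \eqref{step}.

Each interval of $E$ meets at most three of the intervals $J+[0,\rho]$, $J\in\cD_n$. Hence $\E(W_0)=\E(N_0/\nu(J_0))\le3N$, and \eqref{step} gives
\[
\E(W_\ell^\vartheta)\le(3N\,2^{2\epsilon k})^\vartheta .
\]
If $z\in E$ then $N_\ell\ge1$, and the Frostman condition gives
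\[
W_\ell\ge c\,2^{\alpha(k-n)+b\beta k+(1-b)\beta n}=c\,2^{\beta k+G(k-n)}.
\]
By Markov's inequality, $(S_\rho\mu*\nu)(E)\le C2^{-\vartheta\epsilon k}$ whenever $N\le2^{\beta k+G(k-n)-3\epsilon k}$. As $\epsilon$ was arbitrary, this proves the proposition.
\end{proof}

\section{Expansion for equal contraction ratios}\label{sec:hom}

In this section $r_i=\delta$ for all $i$, so that $\Phi(\bm i)=\sum_{j\ge1}\delta^{j-1}t_{i_j}$.

\begin{proposition}\label{hom}
Let $0\le\beta'\le\beta\le1$ and $0\le G<\Psi_\mu(\beta)-\beta$. Then every $\beta'$-Frostman measure is $(\beta',G)$-expanded by $\mu$.
\end{proposition}

\begin{proof}
Suppose that a $\beta'$-Frostman measure $\nu$ is not $(\beta',G)$-expanded. Then there are $\epsilon>0$ and a sequence of $k\to\infty$ with the following data: an integer $n\le k$, a ratio $\rho\in R_n$, and a union $E$ of $N\le2^{\beta'k+G(k-n)-\epsilon k}$ intervals of $\cD_k$, such that
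\[
\varrho:=(S_\rho\mu*\nu)(E)=2^{-o(k)}.
\]
Put $m=k-n$. The Frostman condition gives $\varrho\le CN2^{-\beta'k}$. Since $G\le1$, it follows that $m\ge\epsilon k/2$ for large $k$. We shall construct a measure $\nu_\infty$ with $\ldim\nu_\infty\ge\beta$ and $\ldim\mu*\nu_\infty\le\beta+G$. This contradicts the choice of $G$.

\medskip\noindent\emph{Step 1: from small probability to probability $1/2$.}
Let $Y$ be the set of $y$ with $\mu\{x:\rho x+y\in E\}\ge\varrho/2$. Then $\nu(Y)\ge\varrho/2$. Let $l$ be the least integer with $\rho\delta^l\le2^{-k}$, so that $l$ is comparable to $m$. For $y\in Y$, let $B_y$ be the set of words of length $l$ which have an extension $\bm i$ with $\rho\Phi(\bm i)+y\in E$. This set has probability at least $\varrho/2$.

By concentration of measure for product spaces (the blowing-up lemma, see \cite{Mar86}), a random word of length $l$ lies within Hamming distance $d=C\sqrt{l\log(4/\varrho)}=o(l)$ of $B_y$ with probability at least $1/2$. Let $\Delta$ be the set of sums $\sum_{j\le l}\delta^{j-1}(t_{i_j}-t_{i'_j})$ with at most $d$ non-zero terms. Then $\#\Delta=2^{o(k)}$. Hence $E+\rho\Delta+[-2^{-k},2^{-k}]$ is contained in a union $E_1$ of $2^{o(k)}N$ intervals of $\cD_k$, and
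\[
\mu\{x:\rho x+y\in E_1\}\ge1/2\qquad\text{for all }y\in Y.
\]

\medskip\noindent\emph{Step 2: magnification.}
For $J\in\cD_n$ let $N_J$ be the number of intervals of $E_1$ which meet $J+[0,\rho]$. We have $\sum_JN_J\le2^{o(k)}N$ and $\sum_J\nu(Y\cap J)\ge2^{-o(k)}$. So some $J$ satisfies $w:=\nu(Y\cap J)>0$ and
\[
N_J\le w\,2^{\beta'k+Gm-\epsilon k/2}.
\]
Let $\pi$ be the image of $w^{-1}\nu|_{Y\cap J}$ under $y\mapsto(y-\inf J)/\rho$. It is carried by $[0,1/\delta]$, and $\pi(I)\le A|I|^{\beta'}$ for all intervals $I$, where $A=C2^{-\beta'n}/w\ge1$. Rescaling $E_1$ in the same way gives a union $E_2$ of $N_J$ intervals of length $O(2^{-m})$ such that $\mu(E_2-y)\ge1/2$ for $\pi$-a.e.\ $y$. Note that
\begin{equation}\label{AN}
AN_J\le C2^{(\beta'+G)m-\epsilon k/2}.
\end{equation}

\medskip\noindent\emph{Step 3: restoring the Frostman condition.}
Let $L=\lceil A2^{(\beta-\beta')m}\rceil$. Let $\pi'$ be the average of $L$ translates of $\pi$ by independent uniform points of $[0,1]$. For $I\in\cD_i$ with $0\le i\le m$, the quantity $\pi'(I)/|I|^\beta$ is a sum of independent variables with values in $[0,1]$, and its mean is at most $1$. It therefore exceeds $t$ with probability at most $e^{2-t}$. We take $t=2i+C$ and sum over the $O(2^i)$ relevant intervals of each generation. This gives a choice of translates for which
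\begin{equation}\label{frost}
\pi'(I)\le C\big(1+\log^+(1/|I|)\big)|I|^\beta\qquad\text{for all intervals with }|I|\ge2^{-m}.
\end{equation}
We now round the points of $\pi'$ down to $2^{-m}\mathbb Z$, which preserves \eqref{frost}. Let $E_3$ be the $2^{-m}$-neighbourhood of the union of the corresponding $L$ translates of $E_2$. By \eqref{AN}, for large $k$ the set $E_3$ is a union of at most $2^{(\beta+G)m}$ intervals of length $O(2^{-m})$, and
\begin{equation}\label{half}
(\mu*\pi')(E_3)\ge1/2 .
\end{equation}

\medskip\noindent\emph{Step 4: concatenation.}
We have produced triples $(m,\pi',E_3)$ with $m$ arbitrarily large. Put $l_1=0$. Given $l_j$, choose such a triple $(m_j,\pi_j,E^{(j)})$ with $m_j\ge j(l_j+1)$, and let $l_{j+1}$ be the least integer with $\delta^{l_{j+1}}\le\delta^{l_j}2^{-m_j}$. Let $\nu_\infty$ be the law of
\[
y=\sum_{j\ge1}\delta^{l_j}y_j,
\]
where the $y_j$ are independent with laws $\pi_j$. The sum over the indices greater than $j$ is $O(\delta^{l_j}2^{-m_j})$.

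Let $I$ be an interval with $\delta^{l_{j+1}}\le|I|<\delta^{l_j}$. For $i<j$, and given $y_1,\dots,y_{i-1}$, the condition $y\in I$ confines $y_i$ to an interval of length $O(2^{-m_i})$. Given $y_1,\dots,y_{j-1}$, it confines $y_j$ to an interval of length $O(|I|\delta^{-l_j})$. By \eqref{frost},
\[
\nu_\infty(I)\le C\big(1+\log(1/|I|)\big)\Big(\prod_{i<j}Cm_i\Big)|I|^\beta=|I|^{\beta-o(1)}.
\]
Here we used that $m_i\to\infty$ and $\sum_{i<j}m_i\le\log(1/|I|)$. Thus $\ldim\nu_\infty\ge\beta$.

A $\mu$-random point has the form $x=f_u(0)+\delta^{l_j}x'$, where $|u|=l_j$ and $x'$ has law $\mu$. The sum $f_u(0)+\sum_{i<j}\delta^{l_i}y_i$ takes $2^{O(l_j)}=2^{o(m_j)}$ values. By \eqref{half}, $x'+y_j\in E^{(j)}$ with probability at least $1/2$. So $\mu*\nu_\infty$ gives mass at least $1/2$ to a union $F_j$ of at most $2^{(\beta+G+o(1))m_j}$ intervals of length $O(2^{-m_j})$. The set $\limsup_jF_j$ has measure at least $1/2$ and Hausdorff dimension at most $\beta+G$. This is the required contradiction.
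\end{proof}

\section{Dimension of convolutions}\label{sec:proofs}

\subsection{Upper bounds}

\begin{lemma}\label{upper}
Let $\bm I$ be arbitrary. Conditioned on $\tmu\neq0$:
\begin{itemize}
\item[(1)] almost surely, $\ldim\tmu*\nu\le D+\ldim\nu$ for all $\nu$;
\item[(2)] for each $\beta\in[0,1]$, almost surely $\Psi_{\tmu}(\beta)\le\Psi_\mu(\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\epsilon>0$. By Lemma \ref{spine}, for small $c>0$ the sequences all of whose prefixes satisfy $\tmu^+([u])\ge cr_u^{D+\epsilon}$ form a compact set of positive measure. Its image $A$ has upper box dimension at most $D+\epsilon$. Choose a compact set $B$ with $\nu(B)>0$ and $\dim_HB\le\ldim\nu+\epsilon$. Then $(\tmu*\nu)(A+B)>0$, and (1) follows from the product inequality
\begin{equation}\label{prod}
\dim_H(A+B)\le\overline{\dim}_BA+\dim_HB .
\end{equation}

(2) Choose $\nu$ with $\ldim\nu\ge\beta$, and a Borel set $E$ with $\dim_HE<\Psi_\mu(\beta)+\epsilon$ and $(\mu*\nu)(E)>0$. Since $\E(\tmu)=\mu$, the event $(\tmu*\nu)(E)>0$ has positive probability.

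By Lemma \ref{spine}, $\tmu^+$ has no atoms. So when $\tmu\ne0$, the number of words of length $n$ with $M_u>0$ tends to infinity. The cascades $\tmu^u$ built on the subtrees at level $n$ are independent copies of $\tmu$, and they are independent of these weights $M_u$. Hence almost surely on $\{\tmu\ne0\}$ there is a word $u$ with $M_u>0$ and $(\tmu^u*\nu)(E)>0$. As $\tmu\ge M_uf_u\tmu^u$, the measure $\tmu*S_{r_u}\nu$ gives positive mass to $f_u(E)$. Now let $\epsilon\to0$ along a sequence.
\end{proof}

\begin{lemma}\label{sharp}
If every $1/r_i$ is an integer and every $t_i$ is rational, then $\Psi_\mu(\beta)\le\alpha+\beta-\alpha\beta$ for all $\beta\in[0,1]$.
\end{lemma}

\begin{proof}
We may assume that $\beta<1$. Fix $\gamma\in(\beta,1)$ and a common denominator $q_0$ of the $t_i$. For $l\ge1$ put
\[
q_l=q_0\prod_{i=1}^ar_i^{-\lceil p_il+l^{2/3}\rceil}=2^{\chi l+o(l)},\qquad\epsilon_l=q_l^{-1/\gamma}.
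\]
With probability tending to $1$, each letter $i$ occurs between $p_il-l^{2/3}$ and $p_il+l^{2/3}$ times in a random word $u$ of length $l$. For such words, $f_u(0)\in q_l^{-1}\mathbb Z$ and $r_u=q_l^{-1+o(1)}$.

Let $l$ run through a sufficiently rapidly increasing sequence. Then the set
\[
Y=\{y\in[0,1]:\operatorname{dist}(y,q_l^{-1}\mathbb Z)\le\epsilon_l\text{ for all these }l\}
\]
has Hausdorff dimension $\gamma$ \cite[Example 4.7]{Fal03}. So it carries a probability measure $\nu$ with $\ldim\nu\ge\beta$.

By exact dimensionality, there is a union of $(q_l\epsilon_l)^{-\alpha-o(1)}$ intervals of length $q_l\epsilon_l$ whose $\mu$-measure tends to $1$. Write a $\mu$-random point as $f_u(0)+r_ux'$, and note that $r_u$ takes at most $(l+1)^a$ values. It follows that $\mu*\nu$ gives mass $1-o(1)$ to a union of
\[
q_l^{1+o(1)}(q_l\epsilon_l)^{-\alpha}=\epsilon_l^{-\gamma-\alpha(1-\gamma)-o(1)}
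\]
intervals of length $\epsilon_l^{1+o(1)}$. The upper limit of these sets has full measure and Hausdorff dimension at most $\gamma+\alpha(1-\gamma)$. Now let $\gamma\downarrow\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The upper bound is Lemma \ref{upper}(1). The lower bound in \eqref{eq:main} is the case $\kappa=1$ of \eqref{eq:kappa}, so we prove the latter, on the almost sure event of Theorem \ref{transfer}.

Take $\kappa'\in(\kappa,1]$, or $\kappa'=1$ if $\kappa=1$. Take $0\le\beta'<\beta$, or $\beta'=0$ if $\beta=0$. Decompose $\nu$ into countably many $\beta'$-Frostman pieces. By the definition of Assouad dimension, each piece belongs to the class $\mathcal M$ with exponent $\kappa'$ and some constant $C_0$. Proposition \ref{nl} and Theorem \ref{transfer}, applied to each piece, give
\[
\ldim\tmu*\nu\ge\min\{D+\beta',\ \alpha+b'\beta'\},\qquad b'=\min\{1,(1-\alpha)/\kappa'\}.
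\]
Letting $\beta'\to\beta$ and $\kappa'\to\kappa$ yields \eqref{eq:kappa}. \qed

\subsection{Proof of Theorem \ref{profile}}

In both cases the upper bound for $\Psi_{\tmu}(\beta)$ follows from Lemma \ref{upper}.

In case (b), Theorem \ref{main} with $V\equiv1$, for which $D=h/\chi\ge\alpha$, gives $\Psi_\mu(\beta)\ge\alpha+\beta-\alpha\beta$. Lemma \ref{sharp} gives the reverse inequality. The lower bound for $\Psi_{\tmu}(\beta)$ is then Theorem \ref{main}.

In case (a), we decompose $\nu$ into Frostman pieces and apply Proposition \ref{hom} and Theorem \ref{transfer}. Almost surely on $\{\tmu\neq0\}$, for all $\beta\in[0,1]$ and all $\nu$,
\begin{equation}\label{homlow}
\ldim\tmu*\nu\ge\min\{\beta,\ldim\nu\}+\min\{D,\ \Psi_\mu(\beta)-\beta\}.
\end{equation}
(When $\Psi_\mu(\beta)=\beta$ this inequality is trivial.) This gives the lower bound for $\Psi_{\tmu}(\beta)$.

The inequality $\Psi_\mu(\beta)>\beta$ for $\beta<1$ is essentially contained in \cite{MS18,RS20}, and we recall the argument. Let $\epsilon=(1-\beta)/2$. By Tsujii's theorem \cite[Theorem 1]{Tsu15} there is $c>0$ such that, for large $R$, we have $|\widehat\mu|\le R^{-c}$ on $[-R,R]$ outside a set of Lebesgue measure $R^\epsilon$. If $\nu$ is $\beta'$-Frostman, \eqref{L2} then gives
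\[
\int_{-R}^R|\widehat\mu\,\widehat\nu|^2\le CR^{1-\beta'-2c}+R^\epsilon .
\]
So $\mu*\nu$ has finite energy in every dimension below $\min\{\beta'+2c,1-\epsilon\}$. Hence $\Psi_\mu(\beta)\ge\min\{\beta+2c,1-\epsilon\}>\beta$. \qed

\section{Application to Mandelbrot percolations}\label{sec:perc}

Take $p_i=r_i^s$. Let $V_1,\dots,V_a$ be independent, with $V_i=r_i^{-\tau}$ with probability $r_i^\tau$ and $V_i=0$ otherwise. Then $h=s\chi$ and $h_V=\tau\chi$, so $D=s-\tau$. The measure $\tmu$ is carried by $X_\tau$. The probability that $\tmu=0$ is a fixed point of the offspring generating function and is less than $1$, so it equals the extinction probability. Hence $\tmu\ne0$ almost surely on $\{X_\tau\ne\emptyset\}$.

The expected number of retained words in $\Lambda_n$ is $\sum_{u\in\Lambda_n}r_u^\tau\le C2^{n(s-\tau)}$. By Markov's inequality and the Borel--Cantelli lemma, $\overline{\dim}_BX_\tau\le s-\tau$ almost surely. By \eqref{prod}, for all $Y$,
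\begin{equation}\label{setup}
\dim_H(X_\tau+Y)\le\min\{1,\ s-\tau+\dim_HY\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{co1}]
Since $\bm I$ has no exact overlaps, $\alpha=\min\{1,h/\chi\}=\min\{1,s\}$. This is the exact overlaps theorem, proved independently in \cite[Theorem 1.1]{KK26} and \cite{OAI26}. It is classical under the open set condition and is due to Hochman \cite{Hoc14} for algebraic parameters. We use it nowhere else.

Let $Y$ be a non-empty Borel set with $\beta=\dim_HY$ and with Assouad dimension at most $\kappa\in(0,1]$. By Frostman's lemma, $Y$ carries compactly supported measures of dimension arbitrarily close to $\beta$. So \eqref{eq:kappa} gives
\[
\dim_H(X_\tau+Y)\ge\min\{s-\tau+\beta,\ \alpha+\beta,\ \alpha+(1-\alpha)\beta/\kappa\}.
\]
If $s\ge1$, or if we can take $\kappa=\beta>0$, this matches \eqref{setup}. If $s<1$, the choice $\kappa=1$ gives the bound $s+\beta-\max\{\tau,s\beta\}$. This matches \eqref{setup} when $s\beta\le\tau$, and in particular when $\beta=0$. Taking $Y=\{0\}$ gives the dimension of $X_\tau$.
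\end{proof}

\begin{proof}[Proof of Corollary \ref{co2}]
Here $p_i=1/a$, so $\mu$ does not depend on $p$, and $D=\log(ap)/(-\log\delta)$. Since $\Psi_\mu(\beta)>\beta$, there is $p_0>1/a$ such that $D\le\Psi_\mu(\beta)-\beta$ for all $p\le p_0$. For such $p$, Frostman's lemma and \eqref{homlow} give $\dim_H(X_\tau+Y)\ge D+\dim_HY$ for all non-empty Borel sets $Y$ with $\dim_HY\le\beta$. The reverse inequality is \eqref{setup}, and $Y=\{0\}$ gives $\dim_HX_\tau=D$.
\end{proof}

\end{document}
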